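\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\T{{\mathcal T}}
\def\M{{\mathcal M}}
\def\A{{\mathcal A}}

\begin{document}

\title[The selection theorem in spaces of type $p$]{The Bourgain--Talagrand selection theorem fails in spaces of type $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talagrand extended Bourgain's $\Lambda(p)$ selection theorem to vectors in uniformly smooth Banach spaces. We show that smoothness cannot be replaced by Rademacher type. Precisely, for $1<p\le2$ we construct a Banach space of type $p$ whose unit ball contains, for every $N$ and $0<\gamma\le1$, vectors $x_1,\dots,x_N$ with the following properties. They satisfy an upper $\ell_p$-estimate with constant $O((\log N)^{1/p'})$, while on every subset of at least $N^\gamma$ of them the best constant is at least
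$$
c_p\,\gamma\left(\frac{\log N}{\log\log N}\right)^{1/p'}.
$$
This is optimal up to the iterated logarithm. As an application, we obtain a bounded sequence in a space of type $2$ whose Bessel bounds grow only logarithmically and which has no Bessel subsequence of polynomial growth.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{}
Bourgain's solution \cite{B} of Rudin's $\Lambda(p)$ problem \cite{R} rests on a selection theorem. It says that for $q>2$, any $N$ orthogonal functions $\varphi_1,\dots,\varphi_N$ bounded by $1$ on a probability space contain a subfamily $\{\varphi_i\}_{i\in I}$ with $|I|\ge N^{2/q}$ such that
$$
\Big\|\sum_{i\in I}a_i\varphi_i\Big\|_{L^q}\le C_q\Big(\sum_{i\in I}|a_i|^2\Big)^{1/2}
$$
for all coefficients $a_i$.

An inequality of this form makes sense in any real Banach space $X$. Throughout, $1<p\le2$, $p'=p/(p-1)$ and $[N]=\{1,\dots,N\}$. For vectors $x_i\in X$ and a set of indices $I$, let $B(I)$ be the smallest constant such that
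\begin{equation}\label{eq:upper}
\Big\|\sum_{i\in I}a_ix_i\Big\|\le B(I)\Big(\sum_{i\in I}|a_i|^p\Big)^{1/p}
\end{equation}
for all finitely supported real coefficients. For $p=2$, finiteness of $B(I)$ means that $\{x_i\}_{i\in I}$ is a Bessel sequence.

\subsection{}
Talagrand discovered that Bourgain's theorem reflects a geometric property of the ambient space. Recall that $X$ is $p$-smooth if there is a constant $D$ with
$$
\|x+y\|^p+\|x-y\|^p\le2\|x\|^p+D\|y\|^p,\qquad x,y\in X.
$$
Let $x_1,\dots,x_N$ lie in the unit ball of such a space, let $B\ge\max\{1,B([N])\}$, and let $0<\varepsilon\le1$. Form $I$ by keeping each index independently with probability $N^{-\varepsilon}B^{-p'}$. Then
\begin{equation}\label{eq:tal}
\E\,B(I)\le K(p,D,\varepsilon).
\end{equation}
See \cite{T1} for $p=2$ and \cite[Section 19.3]{T2} for the general case.

Talagrand's proof uses majorizing measures and the uniform convexity of $X^*$. The same kind of hypothesis appears in the work of Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann on subsets of proportional size \cite{GMPT}. Recently Burstein, Iosevich and Krause \cite{BIK} gave a greedy proof of Bourgain's theorem, and it too relies on the smoothness of the norm.

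\subsection{}
The inequality \eqref{eq:upper} has an average counterpart. The space $X$ has type $p$ if there is a constant $T$ such that
$$
\Big(\E\Big\|\sum_a\epsilon_ay_a\Big\|^p\Big)^{1/p}\le T\Big(\sum_a\|y_a\|^p\Big)^{1/p}
$$
for all finite families $y_a\in X$, where the $\epsilon_a$ are independent uniform signs. The least such $T$ is denoted by $T_p(X)$. Every $p$-smooth space has type $p$. The converse is false: James \cite{J} and Pisier and Xu \cite{PX} constructed nonreflexive spaces of type $2$.

Type $p$ says that \eqref{eq:upper} holds for random signs, and the selection theorem says that it holds for all signs on a random set. This raises the question whether type $p$ alone implies \eqref{eq:tal}. The proofs mentioned above leave it undecided, and we know of no earlier answer. Our main result shows that the answer is negative, even if the subset may be chosen deliberately and may be much smaller.

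\begin{theorem}\label{thm:main}
Let $1<p\le2$. There is a Banach space $X$ of type $p$ with the following property. For every $N\ge3$ and $0<\gamma\le1$, the unit ball of $X$ contains vectors $x_1,\dots,x_N$ such that
$$
B([N])\le C(\log N)^{1/p'}
$$
and
$$
B(I)\ge c_p\,\gamma\left(\frac{\log N}{\log\log N}\right)^{1/p'}
\quad\text{for every }I\subseteq[N]\text{ with }|I|\ge N^\gamma.
$$
Here $C$ is absolute and $c_p>0$ depends only on $p$.
\end{theorem}

For these vectors, the random set in \eqref{eq:tal} has about $N^{1-\varepsilon}/\log N$ elements, and in a $p$-smooth space it would typically have $B(I)=O(1)$.

\subsection{}
Type $p$ does suffice for coefficients that all have the same size. Summing over the sizes then costs a logarithm, as in the next statement.

\begin{theorem}\label{thm:upper}
Let $x_1,\dots,x_N$, $N\ge2$, lie in the unit ball of a space $X\neq\{0\}$ of type $p$. Let $B\ge\max\{1,B([N])\}$ and $0<\varepsilon\le1$. Form $I$ by keeping each index independently with probability $N^{-\varepsilon}B^{-p'}$. Then, with probability at least $1-1/N$,
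$$
B(I)\le C\,T_p(X)\left(\frac{\log N}{\varepsilon}\right)^{1/p'}.
$$
\end{theorem}

Estimates at a single scale go back to \cite{B,T1}, and we claim no novelty for Theorem \ref{thm:upper}. We include a short proof because it shows that Theorem \ref{thm:main} is sharp up to the factor $(\log\log N)^{1/p'}$. We do not know whether that factor can be removed.

\subsection{}
Theorem \ref{thm:main} has the following counterpart for infinite sequences.

\begin{corollary}\label{cor:infinite}
The unit ball of the space $X$ in Theorem \ref{thm:main} contains a sequence $\{x_i\}_{i\in\N}$ with $B([N])\le C(\log N)^{1/p'}$ for all $N\ge2$, such that every $I\subseteq\N$ with $B(I)<\infty$ satisfies
$$
|I\cap[N]|\le\exp\big(C(\log N)^{1/p}\log\log N\big)
$$
for all sufficiently large $N$.
\end{corollary}

The construction uses a tree whose nodes are sequences of subsets of $[N]$ of rapidly increasing sizes. Each set must be taken from a random pool that depends on all the preceding sets. Every large $I$ contains a whole branch, and this gives the lower bound for $B(I)$. On the other hand, different pools overlap very little, so a Rademacher sum can be significant on only a few branches. This gives type $p$.

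The norm is a weighted sum of variations along the tree, an idea taken from the spaces of James \cite{J} and of Pisier and Xu \cite{PX}. Families of sets with small overlaps are familiar from derandomization \cite{NW}.

\subsection*{Usage of large language models}
The results and the text of this paper were produced by a large language model. The proofs have not been formally verified.

\section{Proof of Theorem \ref{thm:main}, Theorem \ref{thm:upper} and Corollary \ref{cor:infinite}}

We write $|x|_p$ for the $\ell_p$-norm on $\R^N$, $e_1,\dots,e_N$ for the standard basis, and $\|\xi\|_{L^p}=(\E|\xi|^p)^{1/p}$ for a random variable $\xi$. The letter $C$ denotes absolute constants that may change from line to line. For real numbers $t_a$ we have
\begin{equation}\label{eq:scalar}
\E\Big|\sum_a\epsilon_at_a\Big|^p\le\Big(\sum_at_a^2\Big)^{p/2}\le\sum_a|t_a|^p.
\end{equation}
If $Z$ is binomial with mean $\mu$, then Chernoff's bounds give
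\begin{equation}\label{eq:chernoff}
\P(Z<\mu/2)\le e^{-\mu/8},\qquad \P(Z\ge u)\le(e\mu/u)^u\quad(u>\mu).
\end{equation}
We also need two standard results. The first is \cite[Theorem 4.7]{LT}, and the second combines \cite[Lemma 6.3 and Theorem 4.12]{LT}.

\begin{lemma}[Kahane]\label{lem:kahane}
If $\xi$ is a seminorm of a finite Rademacher sum $\sum_a\epsilon_ay_a$, then $(\E\xi^8)^{1/8}\le C\,\E\xi$.
\end{lemma}

\begin{lemma}[Symmetrization and contraction]\label{lem:contraction}
Let $Y_1,\dots,Y_s$ be independent copies of a random vector $Y$ taking finitely many values in $X$. Let $\psi:\R\to\R$ be $1$-Lipschitz with $\psi(0)=0$. Then
$$
\E\sup_{\|y^*\|\le1}\Big|\frac1s\sum_{a=1}^s\psi(y^*(Y_a))-\E\psi(y^*(Y))\Big|
\le\frac4s\,\E\Big\|\sum_{a=1}^s\epsilon_aY_a\Big\|.
$$
\end{lemma}

We now fix integers $N\ge3$ and $2\le n\le N$. Let $L$ be the smallest power of $2$ with $L\ge\log_2N$, and put
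\begin{gather*}
M=5L^9,\qquad \Lambda=\lceil(4M)^{p'}\rceil,\qquad j_l=\Lambda^l,\\
R=\left\lfloor\frac{\log n}{2\log\Lambda}\right\rfloor,\qquad r=\left\lceil\frac{8\log N}{\log n}\right\rceil.
\end{gather*}
Until Theorem \ref{thm:finite} we assume that $R\ge1$. Since $p'\ge2$, we then have
\begin{equation}\label{eq:parameters}
R\le\log_2N\le L,\qquad j_R\le n^{1/2},\qquad 4M\le n^{1/4},\qquad \Lambda\ge10L.
\end{equation}

A \emph{word of length $l$} is a sequence $(J_1,\dots,J_l)$ of subsets of $[N]$ with $|J_h|=j_h$ for each $h$. For $l\ge1$ there are at most $N^{2j_l}$ such words. Our first lemma attaches to each word a pool, from which the next set will be taken.

\begin{lemma}\label{lem:pools}
One can assign a set $P_v\subseteq[N]$ to every word $v$ of length $1,\dots,R-1$ so that the following hold for $1\le l\le R-1$.
\begin{enumerate}
\item[(a)] Given at most $M$ words of length $l$, at most $3Mj_l$ elements of $[N]$ belong to $r$ or more of their pools.
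\item[(b)] For every $I\subseteq[N]$ with $|I|=n$, fewer than $n$ words $v$ of length $l$ satisfy $|P_v\cap I|<2j_{l+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v$ of length $l$, put each $i\in[N]$ into $P_v$ with probability $\pi_l=4j_{l+1}/n$, all choices being independent. By \eqref{eq:parameters}, $M\pi_l\le n^{-1/4}$.

Fix at most $M$ words of length $l$. A given element lies in $r$ or more of their pools with probability at most $(M\pi_l)^r\le N^{-2}$. Hence $b=3Mj_l$ different elements do so with probability at most $N^bN^{-2b}$. There are at most $N^{2Mj_l}$ nonempty sets of at most $M$ words. So (a) fails with probability at most $N^{-Mj_l}\le N^{-2}$.

Fix $I$ and $v$. The variable $|P_v\cap I|$ is binomial with mean $4j_{l+1}$. By \eqref{eq:chernoff} and \eqref{eq:parameters}, it is smaller than $2j_{l+1}$ with probability at most $e^{-\Lambda j_l/2}\le N^{-5j_l}$. Taking a union bound over $I$ and over sets of $n$ words, we see that (b) fails with probability at most
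$$
N^n\cdot N^{2j_ln}\cdot N^{-5j_ln}\le N^{-2}.
$$
The total failure probability is at most $2R/N^2<1$.
\end{proof}

Fix such pools, and give the empty word the pool $[N]$. Let $\T$ be the set of words $(J_1,\dots,J_l)$, $0\le l\le R$, such that each $J_h$ is contained in the pool of $(J_1,\dots,J_{h-1})$. We regard $\T$ as a tree rooted at the empty word. An edge $(v,w)$ joins its \emph{tail} $v$ to its \emph{head} $w=(v,J)$. Every node counts as one of its own ancestors.

For a node $v$ of length $l<R$ and $x\in\R^N$, define
$$
q_v(x)=j_{l+1}^{-1/p'}\max\Big\{\sum_{i\in J}|x_i|:\ J\subseteq P_v,\ |J|\le j_{l+1}\Big\}.
$$
For nodes of length $R$ put $q_v=0$. Each $q_v$ is a seminorm that is monotone in $(|x_i|)_i$, and $q_v(x)\le|x|_p$ by H\"older's inequality. The next lemma says that these seminorms behave as if their supports had bounded overlap.

\begin{lemma}\label{lem:overlap}
If $\mathcal S\subseteq\T$ and $|\mathcal S|\le M$, then
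$$
\sum_{v\in\mathcal S}q_v(x)^p\le4r|x|_p^p,\qquad x\in\R^N.
$$
\end{lemma}

\begin{proof}
We may assume that all nodes of $\mathcal S$ have length less than $R$. For each $v\in\mathcal S$ choose a set $J_v$ attaining the maximum in $q_v(x)$. If $v$ has length $l\ge1$, delete from $J_v$
\begin{itemize}
\item the elements lying in the pools of $r$ or more nodes of $\mathcal S$ of length $l$, and
\item the elements lying in $J_u$ for some $u\in\mathcal S$ of length less than $l$.
\end{itemize}
If $v$ is the root, delete nothing. Call the remaining set $J_v'$.

By Lemma \ref{lem:pools}(a), we have deleted at most $4Mj_l=4Mj_{l+1}/\Lambda$ elements from $J_v$. Since $(4M/\Lambda)^{1/p'}\le(4M)^{-1/p}$, H\"older's inequality gives
$$
q_v(x)\le|x\mathbf 1_{J_v'}|_p+(4M)^{-1/p}|x|_p.
$$
For a given $i$, all nodes $v$ with $i\in J'_v$ have the same length, and there are fewer than $r$ of them. Minkowski's inequality now yields
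$$
\Big(\sum_{v\in\mathcal S}q_v(x)^p\Big)^{1/p}\le r^{1/p}|x|_p+|x|_p\le2r^{1/p}|x|_p.\qedhere
$$
\end{proof}

We can now define the norm. A \emph{segment} is a nonempty path in $\T$ directed away from the root, and its \emph{tails} are the tails of its edges. Two segments are \emph{separated} if they have no tail in common. For a real function $F$ on the edges and a segment $S$, let $F(S)$ be the sum of $F$ over the edges of $S$. Put
$$
V_m(F)=\max\Big(\sum_{b}|F(S_b)|^p\Big)^{1/p},
$$
where the maximum is over all families of at most $m$ pairwise separated segments $S_b$. Then $V_m$ is a seminorm.

A vector $x\in\R^N$ defines a function on the edges by
$$
x(v,w)=|J|^{-1/p'}\sum_{i\in J}x_i,\qquad w=(v,J).
$$
Notice that $|x(v,w)|\le q_v(x)$. Define integers $k_0$ and $k_1$ by $2^{k_0}=L^2$ and $2^{k_1}=L^8$. Let $X_{N,n}$ be $\R^N$ with the norm
\begin{equation}\label{eq:norm}
\|x\|^p=|x|_p^p+\frac1r\sum_{s=0}^{k_0}2^{-s/2}\,V_{2^s}(x)^p.
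\end{equation}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[(a)] $V_m(x)^p\le4rR^{p-1}|x|_p^p$ for $m\le L^8$, and $\|x\|\le17R^{1/p'}|x|_p$.
\item[(b)] $\|e_i\|\le2$ for every $i$.
\item[(c)] Every $I\subseteq[N]$ with $|I|\ge n$ supports a vector $x\ne0$ with
$$
\|x\|\ge\tfrac12\,r^{-1/p}R^{1/p'}|x|_p.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A segment $S$ has at most $R$ edges, so $|x(S)|^p\le R^{p-1}\sum_vq_v(x)^p$, where $v$ runs over its tails. The tails of $m$ separated segments are distinct, and there are at most $mR\le M$ of them. The first bound therefore follows from Lemma \ref{lem:overlap}. The second follows because $\sum_s2^{-s/2}\le4$.

(b) For every segment, $|e_i(S)|\le\sum_{l\ge1}\Lambda^{-l/p'}\le1/M$. Thus $V_m(e_i)\le1$ for $m\le L^2$, and $\|e_i\|^p\le1+4/r\le2$.

(c) We may assume that $|I|=n$. Call a node $v$ of length $l<R$ \emph{good} if $|P_v\cap I|\ge2j_{l+1}$. The root is good, since $n\ge\Lambda^2$. A good node of length $l$ has at least
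$$
\binom{2j_{l+1}}{j_{l+1}}\ge2^{j_{l+1}}\ge2^L\ge n
$$
children $(v,J)$ with $J\subseteq I$. If $l+1<R$, one of them is good by Lemma \ref{lem:pools}(b). By induction there is a node $(J_1,\dots,J_R)\in\T$ with $J_l\subseteq I$ for all $l$. Put
$$
x=\sum_{l=1}^Rj_l^{-1/p}\,\mathbf 1_{J_l}.
$$
Since $x\ge0$, it takes a value at least $1$ on each edge of the path from the root to this node. Hence $\|x\|\ge r^{-1/p}V_1(x)\ge r^{-1/p}R$.

On the other hand, $\Lambda^{1/p}\ge2$. So a nonzero coordinate $x_i$ is at most $2j_l^{-1/p}$, where $l$ is the first index with $i\in J_l$. This gives $|x|_p\le2R^{1/p}$.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{prop:type}
We have $T_p(X_{N,n})\le C$ with an absolute constant $C$.
\end{proposition}

\begin{proof}
Let $y_a$ be finitely many vectors, not all zero. Put
$$
G=\sum_a\epsilon_ay_a,\qquad W=\sum_a|y_a|_p^p.
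$$
By \eqref{eq:scalar}, $\E|G|_p^p\le W$. For $0\le k\le k_1$ define positive numbers $h_k$ and $\delta_k$ by
$$
h_k^p=\sum_aV_{2^k}(y_a)^p+4rW,\qquad \delta_k^p=2^{-k}h_k^p.
$$
The $h_k$ are nondecreasing. Together with Lemma \ref{lem:basic}(a) this gives
\begin{equation}\label{eq:h}
\delta_{k-1}\le2\delta_k\quad(k\ge1),\qquad h_k^p\le8rLW.
\end{equation}
For $m\ge1$ put
$$
\omega_k(m)=\min\big\{1,(m2^{-k})^{3/(4p)}\big\}\,h_k.
$$
We will show that
\begin{equation}\label{eq:goal}
\|V_m(G)\|_{L^p}\le C\sum_{k=0}^{k_1}\omega_k(m)+C\Big(\frac{mrW}{L}\Big)^{1/p}.
\end{equation}
All the sets of nodes constructed below depend on the vectors $y_a$ but not on the signs.

\smallskip
\emph{Step 1: marked nodes.} Fix $k$ and inspect the nodes in order of decreasing length. Mark $v$ if at least one of the following holds:
\begin{enumerate}
\item[(i)] $\|q_v(G)\|_{L^p}>\delta_k$;
\item[(ii)] some segment $S$ starting at $v$ has $\|G(S)\|_{L^p}>\delta_k$, and none of its other tails is marked.
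\end{enumerate}
Let $\M_k$ be the set of marked nodes. By construction,
\begin{equation}\label{eq:unmarked}
\begin{aligned}
\|q_v(G)\|_{L^p}&\le\delta_k&&\text{if }v\notin\M_k,\\
\|G(S)\|_{L^p}&\le\delta_k&&\text{if $S$ has no tail in }\M_k.
\end{aligned}
\end{equation}

If $2^k$ nodes satisfied (i), Lemma \ref{lem:overlap} would give $h_k^p=2^k\delta_k^p<4rW$, which is false.

Next, choose a segment as in (ii) for each node satisfying (ii). These segments are pairwise separated. Indeed, if two of them shared a tail, the starting node of one would be a later tail of the other, and that node is marked. If there were $2^k$ such segments $S_b$, then \eqref{eq:scalar} would give
$$
h_k^p<\sum_b\E|G(S_b)|^p\le\sum_aV_{2^k}(y_a)^p,
$$
which is again false. Hence $|\M_k|\le2^{k+1}$.

Put $\M_{\le k}=\M_0\cup\dots\cup\M_k$. Let $\T_k$ consist of the root and all ancestors of nodes in $\M_{\le k}$. Then
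\begin{equation}\label{eq:sizes}
|\M_{\le k}|\le2^{k+2},\qquad|\T_k|\le1+2^{k+2}R\le M.
\end{equation}
Let $\kappa(v)$ be the least $k\le k_1$ with $v\in\T_k$, and put $\kappa(v)=\infty$ if there is none. This function is nondecreasing along segments. Call an edge $(v,w)$ a \emph{jump} if $\kappa(w)>\kappa(v)$. As a function on the edges, split $G=G'+G''$, where $G'$ is supported on the jumps and $G''$ on the remaining edges.

\smallskip
\emph{Step 2: a maximal estimate.} For a finite family $\xi=(\xi_u)$ of nonnegative numbers, put
$$
[\xi]_m=\max_{|A|\le m}\Big(\sum_{u\in A}\xi_u^p\Big)^{1/p}.
$$
Suppose that the $\xi_u$ are seminorms of $G$ satisfying
\begin{equation}\label{eq:family}
\|\xi_u\|_{L^p}\le4\delta_k,\qquad\sum_u\|\xi_u\|_{L^p}^p\le Ch_k^p.
\end{equation}
We claim that
\begin{equation}\label{eq:top}
\big\|[\xi]_m\big\|_{L^p}\le C\omega_k(m).
\end{equation}
The bound $\E[\xi]_m^p\le Ch_k^p$ is immediate. Moreover, the inequalities of H\"older and Jensen and Lemma \ref{lem:kahane} give
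$$
\E[\xi]_m^p\le m^{3/4}\Big(\sum_u\E\xi_u^{4p}\Big)^{1/4}
\le Cm^{3/4}\big(\delta_k^{3p}h_k^p\big)^{1/4}=C(m2^{-k})^{3/4}h_k^p.
$$
This proves the claim.

\smallskip
\emph{Step 3: the jumps.} For each $k$, a segment contains at most one jump whose tail $v$ has $\kappa(v)=k$. The value of $G$ on that jump has modulus at most $q_v(G)$. Separated segments have distinct tails, so Minkowski's inequality gives
$$
V_m(G')\le\sum_{k=0}^{k_1}\big[(q_v(G))_{\kappa(v)=k}\big]_m.
$$
Let us check \eqref{eq:family} for the $k$-th family. If $k\ge1$ and $\kappa(v)=k$, then $v\notin\M_{k-1}$, and so $\|q_v(G)\|_{L^p}\le\delta_{k-1}\le2\delta_k$. If $k=0$, then $\|q_v(G)\|_{L^p}\le W^{1/p}\le\delta_0$. By \eqref{eq:sizes} and Lemma \ref{lem:overlap},
$$
\sum_{\kappa(v)=k}\E\,q_v(G)^p\le4rW\le h_k^p.
$$
Therefore \eqref{eq:top} yields
\begin{equation}\label{eq:jumps}
\|V_m(G')\|_{L^p}\le C\sum_{k=0}^{k_1}\omega_k(m).
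\end{equation}

\smallskip
\emph{Step 4: chaining on the other edges.} Let $\A_k$ consist of the root and the heads of those edges of $\T_k$ that are jumps or have their tail in $\M_{\le k}$. The sets $\A_k$ increase with $k$.

Every leaf of $\T_k$ other than the root lies in $\M_{\le k}$. In a finite rooted tree, the numbers of children of the non-leaves, each reduced by one, add up to less than the number of leaves. So at most $2|\M_{\le k}|$ edges of $\T_k$ have their tail in $\M_{\le k}$.

Now fix $k'\le k$ and consider the heads $w$ of jumps with $\kappa(w)=k'$. None of them is an ancestor of another, and each is an ancestor of a node in $\M_{k'}$. So $\T_k$ contains at most $\sum_{k'\le k}|\M_{k'}|\le2^{k+2}$ jumps. Altogether,
$$
|\A_k|\le13\cdot2^k.
$$

Let $g(w)$ be the sum of $G''$ over the path from the root to $w$. Let $\alpha_k(w)$ be the longest ancestor of $w$ that lies in $\A_k$. Write
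$$
g=\sum_{k=0}^{k_1}D_k+\rho,
$$
where
$$
D_0=g\circ\alpha_0,\qquad D_k=g\circ\alpha_k-g\circ\alpha_{k-1}\quad(k\ge1),\qquad\rho=g-g\circ\alpha_{k_1}.
$$
For a function $f$ on the nodes, put $\nabla f(v,w)=f(w)-f(v)$. Then $G''=\nabla g$. Each $D_k(w)$ is a linear functional of $G$, and we claim that
\begin{equation}\label{eq:link}
\|D_k(w)\|_{L^p}\le4\delta_k.
\end{equation}

There are no jumps in $\T_0$. Hence $D_0(w)$ is either zero or of the form $G(S)$, and \eqref{eq:scalar} gives $\|D_0(w)\|_{L^p}\le h_0=\delta_0$.

For $k\ge1$, consider the path from $\alpha_{k-1}(w)$ to $\alpha_k(w)$. It lies in $\T_k$, and only its first node belongs to $\A_{k-1}$. Thus its edges inside $\T_{k-1}$ are not jumps and have no tail in $\M_{k-1}$. If the path leaves $\T_{k-1}$, it does so by a jump. After that it stays in $\T_k\setminus\T_{k-1}$, where there are neither jumps nor nodes of $\M_{k-1}$. Consequently, $D_k(w)$ is a sum of at most two terms $G(S)$ in which $S$ has no tail in $\M_{k-1}$. Now \eqref{eq:unmarked} and \eqref{eq:h} give \eqref{eq:link}.

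The function $\nabla D_k$ vanishes on every edge whose head is not in $\A_k$. If a segment $S$ has heads in $\A_k$, let $u$ be the first and $u'$ the last of them, and let $u^-$ denote the parent of $u$. Then
$$
\nabla D_k(S)=D_k(u')-D_k(u^-).
$$
Separated segments have distinct heads. Therefore
$$
V_m(\nabla D_k)\le\big[(|D_k(u)|)_u\big]_m+\big[(|D_k(u^-)|)_u\big]_m,
$$
where $u$ runs over the nodes of $\A_k$ other than the root. Both families satisfy \eqref{eq:family}, by \eqref{eq:link} and the bound on $|\A_k|$. We conclude that
\begin{equation}\label{eq:chain}
\|V_m(\nabla D_k)\|_{L^p}\le C\omega_k(m).
\end{equation}

\smallskip
\emph{Step 5: the remainder.} Suppose that an edge is not a jump and has its tail in $\M_{k_1}$. Then its head lies in $\T_{k_1}$, and hence in $\A_{k_1}$. No such edge occurs between $\alpha_{k_1}(w)$ and $w$. It follows that
$$
|\rho(w)|\le RQ,\qquad\text{where }Q=\max_{v\notin\M_{k_1}}q_v(G).
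$$
To estimate $Q$, put $t=L^{4/p}$ and define vectors $\sigma$ and $z$ by
$$
\sigma_i=\E|G_i|,\qquad z_i=|G_i|\,\mathbf 1_{\{|G_i|>t\sigma_i\}}.
$$
For $v\notin\M_{k_1}$, Jensen's inequality and \eqref{eq:unmarked} give $q_v(\sigma)\le\E\,q_v(G)\le\delta_{k_1}$. Since $|G_i|\le t\sigma_i+z_i$, we obtain
$$
Q\le t\delta_{k_1}+|z|_p.
$$
By \eqref{eq:h}, $t^p\delta_{k_1}^p\le8rL^{-3}W$. If $\sigma_i=0$ then $z_i=0$, and otherwise Lemma \ref{lem:kahane} gives
$$
\E z_i^p\le\frac{\E|G_i|^{2p}}{(t\sigma_i)^p}\le CL^{-4}\sigma_i^p.
$$
As $\sum_i\sigma_i^p\le W$, we get $\E Q^p\le CrL^{-3}W$. Thus
\begin{equation}\label{eq:rest}
\E\,V_m(\nabla\rho)^p\le m(2R)^p\,\E Q^p\le\frac{CmrW}{L}.
\end{equation}
The estimates \eqref{eq:jumps}, \eqref{eq:chain} and \eqref{eq:rest} prove \eqref{eq:goal}.

\smallskip
\emph{Step 6: summation.} The definition of $\omega_k$ shows that
$$
2^{-s/(2p)}\,\omega_k(2^s)\le2^{-|s-k|/8}\cdot2^{-k/(2p)}h_k.
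$$
Convolution with the summable sequence $(2^{-|k|/8})_k$ is bounded on $\ell_p$. Also, $\sum_{s\le k_0}2^{s/2}\le CL$. Hence \eqref{eq:goal} implies
$$
\sum_{s=0}^{k_0}2^{-s/2}\,\E\,V_{2^s}(G)^p\le C\sum_{k=0}^{k_1}2^{-k/2}h_k^p+CrW.
$$
By \eqref{eq:norm}, the terms with $k\le k_0$ add up to at most $Cr\sum_a\|y_a\|^p$. By \eqref{eq:h} and $2^{k_0/2}=L$, those with $k>k_0$ add up to at most $CrW$. Dividing by $r$ and adding $\E|G|_p^p\le W$, we obtain
$$
\E\|G\|^p\le C\sum_a\|y_a\|^p.\qedhere
$$
\end{proof}

We have arrived at a finite-dimensional version of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:finite}
Let $N\ge3$ and $2\le n\le N$. There are an $N$-dimensional normed space $X_{N,n}$ with $T_p(X_{N,n})\le C$ and vectors $x_1,\dots,x_N$ in its unit ball such that $B([N])\le C(\log N)^{1/p'}$ and
$$
B(I)\ge\frac{c_p\log n}{(\log N)^{1/p}(\log\log N)^{1/p'}}
\quad\text{whenever }|I|\ge n.
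$$
\end{theorem}

\begin{proof}
We have $\log\Lambda\le C_p\log\log N$, where $C_p$ depends only on $p$. If $R=0$, then $\log n<2\log\Lambda$, and the asserted lower bound is at most $1$ for a small enough $c_p$. In this case take $X_{N,n}=\ell_p^N$ and $x_i=e_i$.

If $R\ge1$, take the space defined by \eqref{eq:norm} and $x_i=e_i/2$. By Proposition \ref{prop:type} and Lemma \ref{lem:basic}, the type constant is bounded, the $x_i$ lie in the unit ball, and
$$
B([N])\le9R^{1/p'},\qquad B(I)\ge\tfrac14\,r^{-1/p}R^{1/p'}\quad(|I|\ge n).
$$
It remains to use
$$
\frac{\log n}{4\log\Lambda}\le R\le\log_2N,\qquad r\le\frac{9\log N}{\log n}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be the $\ell_p$-sum of all the spaces $X_{N,n}$. Summing the type inequalities of the summands gives $T_p(X)\le C$. Given $N$ and $\gamma$, use the vectors of Theorem \ref{thm:finite} with $n=\lceil N^\gamma\rceil$.
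\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
For $t\ge2$ put
$$
N_t=2^t,\qquad n_t=\min\big\{N_t,\lceil\exp(t^{1/p}\log t)\rceil\big\}.
$$
List the vectors of Theorem \ref{thm:finite} in $X_{N_t,n_t}$ one block after another. The first $N$ terms meet only blocks with $t\le\log_2N+2$. Different blocks lie in different summands of an $\ell_p$-sum, so $B([N])\le C(\log N)^{1/p'}$.

If $t$ is large and $I$ contains $n_t$ indices from the $t$-th block, then $B(I)\ge c_p'(\log t)^{1/p}$ for some $c_p'>0$. When $B(I)<\infty$, this can happen for only finitely many $t$. Summing $n_t$ over $t\le\log_2N+2$ gives the claim.
\end{proof}

Finally, we prove the upper bound. The argument describes each bad set by a small sample, as in sample compression \cite{LW}, and then counts the descriptions, as in \cite{BIK}.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $T=T_p(X)\ge1$ and $K=8T(16/\varepsilon)^{1/p'}$. By duality,
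\begin{equation}\label{eq:dual}
B(I)=\sup_{\|x^*\|\le1}\Big(\sum_{i\in I}|x^*(x_i)|^{p'}\Big)^{1/p'}.
\end{equation}
Fix $j\le N$ and let $\lambda=Kj^{-1/p'}$. Let $\mathcal E_j$ be the event that there are $J\subseteq I$ with $|J|=j$ and $x^*$ with $\|x^*\|\le1$ such that $|x^*(x_i)|\ge\lambda$ for all $i\in J$. This event is empty unless $\lambda\le1$. So we assume $\lambda\le1$, which gives $j\ge K^{p'}\ge256/\varepsilon$. Put
$$
s=\lceil(8T/\lambda)^{p'}\rceil\le2(8T/\lambda)^{p'}=\varepsilon j/8.
$$

For each tuple $\tau=(i_1,\dots,i_s)\in[N]^s$ for which it is possible, fix a functional $y_\tau^*$ of norm at most $1$ with $|y^*_\tau(x_{i_a})|\ge\lambda$ for all $a$. Define
$$
H_\tau=\{i\in[N]:|y_\tau^*(x_i)|\ge\lambda/4\}.
$$
These sets do not depend on $I$. By \eqref{eq:dual}, $|H_\tau|\le(4B/\lambda)^{p'}\le B^{p'}j/16$. Hence \eqref{eq:chernoff} gives
\begin{equation}\label{eq:container}
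\P\big(|I\cap H_\tau|\ge j/4\big)\le N^{-\varepsilon j/4}.
\end{equation}

Suppose that $\mathcal E_j$ holds, with witnesses $J$ and $x^*$. Apply Lemma \ref{lem:contraction} with $\psi(t)=\min\{|t|,\lambda\}$ and $Y=x_i$, where $i$ is uniform on $J$. By type $p$, its right-hand side is at most $4Ts^{-1/p'}\le\lambda/2$. So there is a tuple $\tau\in J^s$ for which the supremum in that lemma is at most $\lambda/2$.

The existence of $x^*$ shows that $y^*_\tau$ is defined. Since $\psi(y_\tau^*(x_{i_a}))=\lambda$ for all $a$, we get
$$
\frac1j\sum_{i\in J}\psi(y^*_\tau(x_i))\ge\frac\lambda2.
$$
As $\psi\le\lambda$, this forces $|J\cap H_\tau|\ge j/4$. A union bound over $\tau$ in \eqref{eq:container} now yields
$$
\P(\mathcal E_j)\le N^sN^{-\varepsilon j/4}\le N^{-\varepsilon j/8}\le N^{-32}.
$$
Thus, with probability at least $1-1/N$, none of the events $\mathcal E_j$ occurs. In that case, for every $x^*$ of norm at most $1$ and every $j$, the $j$-th largest of the numbers $|x^*(x_i)|$, $i\in I$, is at most $Kj^{-1/p'}$. By \eqref{eq:dual}, $B(I)\le K(1+\log N)^{1/p'}$.
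\end{proof}

\end{document}
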